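# A short proof of the scaling limit of the stepping stone model in a random environment, with a corrected noise coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien's theorem (2019) states that the one-dimensional stepping stone model with ergodic, uniformly elliptic deme sizes converges, for almost every environment, to the stochastic heat equation with Wright–Fisher noise. We give a short direct proof, under the same hypotheses and in a stronger topology. A coupling and a discrete Tanaka formula give tightness. Birkhoff's theorem then identifies the limit. The proof also shows that the published noise coefficient must be corrected in every non-constant environment.

## 1. The theorem

Let $(N(x))_{x\in\mathbb Z}$ be a stationary ergodic sequence with $1/K\le N(x)\le K$, and put $N_3(x)=N(x-1)+N(x)+N(x+1)$. We write $\mu[\cdot]$ for the average over this environment, where an omitted argument means site $0$. Fix $m>0$ and let

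$$Lf(x)=m\sum_{y=x\pm1}\frac{N(y)}{N_3(x)}\big(f(y)-f(x)\big).$$

Throughout, $\varepsilon=n^{-1/2}$. Given the environment, the stepping stone model is the $[0,1]^{\mathbb Z}$-valued solution of

$$dp^n_t(x)=Lp^n_t(x)\,dt+dZ_t(x),\qquad dZ_t(x)=\sqrt{\frac{\varepsilon\,p^n_t(x)(1-p^n_t(x))}{N(x)}}\;dB^x_t, \tag{1}$$

where the $B^x$ are independent Brownian motions. We rescale it both as a measure and as a function:

$$\mathbf p^n_t=\varepsilon\sum_x p^n_{nt}(x)\,\delta_{\varepsilon x},\qquad u^n_t(\varepsilon x)=p^n_{nt}(x).$$

The measure $\mathbf p^n_t$ lies in $\Xi$, the space of Radon measures on $\mathbb R$ with the vague topology. We extend $u^n_t$ to $\mathbb R$ by linear interpolation. Then $u^n$ lies in $\mathcal C=C([0,\infty)\times\mathbb R,[0,1])$, with the topology of locally uniform convergence.

As in [3], the initial data are deterministic and, for some constant $\Lambda$,

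$$|p^n_0(x)-p^n_0(y)|\le\Lambda\varepsilon|x-y|,\qquad \mathbf p^n_0\to\mathbf p_0\ \text{ vaguely}. \tag{2}$$

By Arzelà–Ascoli, $\mathbf p_0$ has a continuous density $u_0$, and $u^n_0\to u_0$ locally uniformly.

Write $\langle f,g\rangle=\int_{\mathbb R}fg$. A random element $u$ of $\mathcal C$, started at $u_0$, *solves* $\mathrm{MP}(\sigma^2,\gamma)$ if, for every $\phi\in C_c^\infty(\mathbb R)$,

$$M_t=\langle u_t,\phi\rangle-\langle u_0,\phi\rangle-\frac{\sigma^2}{2}\int_0^t\langle u_s,\phi''\rangle\,ds$$

is a continuous martingale with quadratic variation

$$Q_t=\gamma\int_0^t\langle u_s(1-u_s),\phi^2\rangle\,ds.$$

This is the martingale problem for $\partial_tu=\frac{\sigma^2}{2}u''+\sqrt{\gamma u(1-u)}\,\dot W$. It has at most one solution in law (Shiga [10]; see also [1]). This classical fact does not involve the environment, and the appendix gives a short proof of it.

**Theorem.** *Assume (2), and set*

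$$\sigma^2=\frac{2m}{\mu\big[\frac1{N(0)N(1)}\big]\,\mu[NN_3]},\qquad \gamma=\frac{\mu[NN_3^2]}{\big(\mu[NN_3]\big)^2}. \tag{3}$$

*For almost every environment:*

1. *$u^n$ converges in law in $\mathcal C$ to the solution $u$ of $\mathrm{MP}(\sigma^2,\gamma)$.*
2. *For every $T>0$, $\mathbf p^n$ converges in law in $C([0,T],\Xi)$ to $(u_t(\xi)\,d\xi)_{t\le T}$.*

### Previous work

Part 2 is the main theorem of Forien [3, §1.2], with one change. The noise coefficient printed there is

$$\gamma_{\rm F}=\frac{\mu[NN_3^2]}{\mu[(NN_3)^2]}.$$

**With that coefficient the statement is false**, unless the environment is constant or $u_0$ is identically $0$ or $1$. Section 3 proves this. All other conclusions of that theorem are proved here, with no additional hypothesis.

The argument in [3] is the only earlier one I know. It identifies the limit by duality with coalescing random walks. This requires a quenched invariance principle, ergodic theorems for the environment seen from one walker and from two colliding walkers, and convergence to a Brownian flow with delayed coalescence. Tightness is a separate argument, based on pointwise bounds and Hölder estimates for the heat kernel.

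### What is new

The proof below needs none of those ingredients. The key observation is that the variance of a space-time increment of (1) is controlled by increments of $P_tf$, where $P_t=e^{tL}$ and $f$ is *Lipschitz*. A simple coupling bounds these increments. This gives tightness in $\mathcal C$, after which the environment averages out in three weighted Riemann sums. The locally uniform convergence in part 1 and the correction of $\gamma$ are also new relative to [3].

Several ingredients are borrowed:

- The scheme of moment bounds, Kolmogorov's criterion and a martingale problem is standard in homogeneous media. See Mueller and Tribe [8], and [5] for a recent general version.
- The scale function $F$ and the test functions $\pi\,\phi(\varepsilon F)$ appear in [3], where these test functions serve only to prove tightness. They are an instance of the corrected empirical measure [4].
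- Regularity of stochastic heat equations has been related to local times in [2] and to effective resistance in [6].

## 2. Proof

Define masses and resistances by

$$\pi(x)=\frac{N(x)N_3(x)}{\mu[NN_3]},\qquad r(x)=\frac{1}{\mu\big[\frac1{N(0)N(1)}\big]\,N(x)N(x+1)}.$$

Both are bounded above and away from zero. Direct substitution gives

$$Lf(x)=\frac{\sigma^2}{2\pi(x)}\left(\frac{f(x+1)-f(x)}{r(x)}-\frac{f(x)-f(x-1)}{r(x-1)}\right). \tag{4}$$

Say that a sequence $w$ has *mean* $\bar w$ if its averages over $\{1,\dots,k\}$ and over $\{-k,\dots,-1\}$ both tend to $\bar w$. By Birkhoff's theorem, almost surely,

$$\pi,\quad r,\quad \pi^2/N\qquad\text{have means}\qquad 1,\quad 1,\quad\gamma. \tag{5}$$

Fix such an environment from now on. Constants $C$ may change from line to line, but never depend on $n$.

Define $F(0)=0$ and $F(x+1)-F(x)=r(x)$, and put $R_z(x)=|F(x)-F(z)|$. Then

$$C^{-1}|x-y|\le|F(x)-F(y)|\le C|x-y|,$$

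so the functions $R_z$ are Lipschitz uniformly in $z$. By (4),

$$LF=0,\qquad LR_z=\frac{\sigma^2}{\pi(z)}\mathbf 1_{\{z\}}. \tag{6}$$

Let $X$ be the random walk with generator $L$, and let $P_t$ be its transition kernel. Its total jump rate is at most $m$, so Dynkin's formula applies to Lipschitz functions. By (4) the walk is reversible with respect to $\pi$. Hence $h_t(x,z)=P_t(x,z)/\pi(z)$ is symmetric, and

$$\sum_z\pi(z)\,h_a(x,z)\,h_b(y,z)=h_{a+b}(x,y). \tag{7}$$

Dynkin's formula for $R_z$ gives the discrete Tanaka formula

$$\sigma^2\int_a^bh_v(x,z)\,dv=P_bR_z(x)-P_aR_z(x). \tag{8}$$

### Step 1. Tightness

In the next two lemmas, $x,y\in\mathbb Z$, $0\le s\le t$, and $\delta=|x-y|+\sqrt{t-s}$.

**Lemma 1.** *For every Lipschitz $f:\mathbb Z\to\mathbb R$,*
$$|P_tf(x)-P_sf(y)|\le C\operatorname{Lip}(f)\,\delta.$$

*Proof.* Run walks $X$ and $Y$ from $x$ and $y$, independently until they meet and together afterwards. They make nearest-neighbour jumps, so they never cross. The martingale $F(X)-F(Y)$ therefore never changes sign, and

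$$\mathbb E|F(X_s)-F(Y_s)|=|F(x)-F(y)|.$$

The martingale $F(X)$ has bounded jumps occurring at bounded rate, so $\mathbb E(F(X_t)-F(X_s))^2\le C(t-s)$. Thus

$$\mathbb E|X_t-Y_s|\le C\,\mathbb E|F(X_t)-F(Y_s)|\le C\delta.\qquad\square$$

**Lemma 2.** *For every integer $k\ge1$,*
$$\mathbb E|p^n_t(x)-p^n_s(y)|^{2k}\le C_k(\varepsilon\delta)^k.$$

*Proof.* Duhamel's formula for (1) reads

$$p^n_t(x)=P_tp^n_0(x)+\sum_z\int_0^t\pi(z)\,h_{t-v}(x,z)\,dZ_v(z).$$

To obtain it, apply Itô's formula to $v\mapsto\sum_{|z|\le J}P_{t-v}(x,z)p^n_v(z)$ and let $J\to\infty$. The drift tends to zero boundedly because $p^n$ and the jump rates are bounded, and the stochastic integrals converge in $L^2$.

By (2) and Lemma 1, the deterministic terms at $(t,x)$ and $(s,y)$ differ by at most $\min(1,C\varepsilon\delta)\le(C\varepsilon\delta)^{1/2}$.

Set $h_v=0$ for $v<0$. The difference of the stochastic terms is the terminal value of a continuous martingale. Since $\pi/N$ is bounded, its quadratic variation is at most $C\varepsilon V$, where

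$$V=\int_0^t\sum_z\pi(z)\big(h_{t-v}(x,z)-h_{s-v}(y,z)\big)^2\,dv.$$

By the Burkholder–Davis–Gundy inequality, it suffices to show that $V\le C\delta$. Expanding the square and using (7),

$$2V=\int_0^{2t}h_v(x,x)\,dv+\int_0^{2s}h_v(y,y)\,dv-\int_{t-s}^{t+s}\big(h_v(y,x)+h_v(x,y)\big)\,dv.$$

Evaluate each integral by (8) and regroup:

$$\begin{aligned}
2\sigma^2V={}&\big[P_{2t}R_x(x)-P_{t+s}R_x(y)\big]+\big[P_{t-s}R_x(y)-P_0R_x(x)\big]\\
&+\big[P_{2s}R_y(y)-P_{t+s}R_y(x)\big]+\big[P_{t-s}R_y(x)-P_0R_y(y)\big].
\end{aligned}$$

In each bracket the two sites are $x$ and $y$, and the two times differ by $t-s$. By Lemma 1, each bracket is at most $C\delta$. $\square$

Take $k=5$ and rescale. For $\xi,\eta\in\varepsilon\mathbb Z$ we obtain

$$\|u^n_t(\xi)-u^n_s(\eta)\|_{L^{10}}\le C\big(|\xi-\eta|^{1/2}+|t-s|^{1/4}\big). \tag{9}$$

This bound extends to all real $\xi,\eta$. A time increment is a convex combination of time increments at grid points. A space increment within one cell has norm at most $C\varepsilon^{-1/2}|\xi-\eta|\le C|\xi-\eta|^{1/2}$. A general space increment splits into at most two of these and one increment between grid points.

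Kolmogorov's criterion [7, Corollary 16.9] says that uniformly bounded continuous two-parameter fields are tight if $\mathbb E|u^n(a)-u^n(b)|^q\le C|a-b|^{\beta}$ for some $q>0$ and $\beta>2$. By (9) and $0\le u^n\le1$, this holds with $q=10$ and $\beta=5/2$. So $(u^n)$ is tight in $\mathcal C$.

### Step 2. Identification of the limit

**Lemma 3.** *Let $w$ be a bounded sequence with mean $\bar w$. Let $\psi\in C_c(\mathbb R)$, and let $g_n\to g$ locally uniformly, with $g$ continuous. Then*

$$\varepsilon\sum_xw(x)\,g_n(\varepsilon x)\,\psi(\varepsilon F(x))\longrightarrow\bar w\,\langle g,\psi\rangle,$$

*and the sum has $O(1/\varepsilon)$ nonzero terms.*

*Proof.* Since $|F(x)|\ge|x|/C$, there is $A$ such that both $\psi(\varepsilon F(x))$ and $\psi(\varepsilon x)$ vanish for $|x|>A/\varepsilon$. By (5), $F(x)/x\to1$ as $|x|\to\infty$, so $\varepsilon F(x)-\varepsilon x\to0$ uniformly on $|x|\le A/\varepsilon$. The expression therefore equals $\varepsilon\sum_xw(x)f(\varepsilon x)+o(1)$, with $f=g\psi$.

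The limit $\varepsilon\sum_xw(x)f(\varepsilon x)\to\bar w\int f$ holds when $f$ is the indicator of a bounded interval, by the definition of the mean. It follows for $f\in C_c(\mathbb R)$ by uniform approximation with step functions. $\square$

Fix $\phi\in C_c^\infty(\mathbb R)$ and put $\phi_n(x)=\phi(\varepsilon F(x))$. Multiply (1) by $\varepsilon\pi(x)\phi_n(x)$, sum over $x$, and use the symmetry of $L$ with respect to $\pi$. All the sums are finite. We find that

$$M^n_t=\varepsilon\sum_x\pi(x)\phi_n(x)\,(u^n_t-u^n_0)(\varepsilon x)-\int_0^t\varepsilon\sum_xn\pi(x)L\phi_n(x)\,u^n_s(\varepsilon x)\,ds$$

is a continuous martingale with quadratic variation

$$Q^n_t=\int_0^t\varepsilon\sum_x\frac{\pi(x)^2}{N(x)}\,\phi_n(x)^2\,\big(u^n_s(1-u^n_s)\big)(\varepsilon x)\,ds. \tag{10}$$

The prefactor in (10) is $\varepsilon^2\cdot\varepsilon\cdot n=\varepsilon$. Its three factors come from the test function, the noise and the time change.

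Insert the Taylor expansion of $\phi$ at $\varepsilon F(x)$ into (4). The first-order terms cancel, leaving

$$n\pi(x)L\phi_n(x)=\frac{\sigma^2}{2}\cdot\frac{r(x-1)+r(x)}{2}\,\phi''(\varepsilon F(x))+O(\varepsilon).$$

The error is uniform in $x$ and vanishes outside $O(1/\varepsilon)$ sites. It contributes $O(\varepsilon t)$ to $M^n_t$.

Now take a subsequence along which $u^n$ converges in law in $\mathcal C$, to $u$ say. By Skorokhod's representation theorem we may assume that the convergence is almost sure. Apply Lemma 3 with the three weights

$$\pi(x),\qquad \tfrac12\big(r(x-1)+r(x)\big),\qquad \pi(x)^2/N(x),$$

whose means are $1$, $1$ and $\gamma$. The corresponding Riemann sums are bounded by a deterministic constant, so we may also pass to the limit under the time integrals. Hence, for each $t$,

$$M^n_t\to M_t,\qquad Q^n_t\to Q_t\quad\text{almost surely},\qquad |M^n_t|+Q^n_t\le C_\phi(1+t).$$

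Let $s<t$, and let $H$ be a bounded continuous function on $\mathcal C$ that depends only on times up to $s$. Then

$$\mathbb E\big[H(u^n)(M^n_t-M^n_s)\big]=0,$$

and the same identity holds with $(M^n)^2-Q^n$ in place of $M^n$. Both identities pass to the limit by bounded convergence. So the continuous processes $M$ and $M^2-Q$ are martingales, which means that $u$ solves $\mathrm{MP}(\sigma^2,\gamma)$. Tightness and uniqueness in law prove part 1.

For part 2, use a Skorokhod representation of the whole sequence. Almost surely, whenever $t_n\to t$ in $[0,T]$, we have $u^n_{t_n}\to u_t$ locally uniformly. By convergence of Riemann sums, $\mathbf p^n_{t_n}\to u_t(\xi)\,d\xi$ vaguely. Since $[0,T]$ is compact and the limit path is continuous, the convergence is uniform on $[0,T]$ in any metric for the vague topology. The theorem is proved. $\blacksquare$

## 3. The correction to the noise coefficient

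This section is not needed for the proof above.

**Proposition.**

1. *We have $\gamma=\mu[\pi^2]\,\gamma_{\rm F}$. If $N$ is not almost surely constant, then $\gamma>\gamma_{\rm F}$. If in addition $u_0$ is neither identically $0$ nor identically $1$, the limit does not have the quadratic variation stated in [3].*
2. *We have $\gamma\ge1/\mu[N]$, with equality if and only if $N_3$ is almost surely constant.*

*Proof.* (1) The identity follows from the definitions. Since $\mu[\pi]=1$, we have $\mu[\pi^2]>1$ unless $NN_3$ almost surely equals a constant $c$ at every site. In that case put $S=\sup_xN(x)$ and $I=\inf_xN(x)$. Then $S(S+2I)\le c\le I(I+2S)$. This forces $S=I$, so $N$ is constant.

If the continuous function $u_0$ is not identically $0$ or $1$, choose $\phi$ with $\langle u_0(1-u_0),\phi^2\rangle>0$. By continuity, $\int_0^t\langle u_s(1-u_s),\phi^2\rangle\,ds>0$ for $t>0$. The quadratic variation of $M$ is $\gamma$ times this integral, so it is not $\gamma_{\rm F}$ times it.

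(2) By Cauchy–Schwarz, $1=\mu[\pi]^2\le\mu[\pi^2/N]\,\mu[N]=\gamma\,\mu[N]$. Equality holds exactly when $\pi/N$ is constant. $\square$

So the effective population density $1/\gamma$ is *at most* the mean density. This reverses the conclusion drawn in [3]. It agrees with Nagylaki's result for finitely many demes under strong migration, where the effective size is at most the total size [9].

**A check by hand.** Let $N$ repeat the pattern $1,1,4$, with a uniform random shift. Then $N_3\equiv6$ and $\pi=N/2$. For finitely supported initial data, the total mass $\varepsilon\sum_x\pi(x)p^n_{nt}(x)$ is a martingale with quadratic variation exactly

$$\frac12\int_0^t\varepsilon\sum_x\pi(x)\,p^n_{ns}(x)\big(1-p^n_{ns}(x)\big)\,ds.$$

The coefficient $1/2$ is visible before any limit is taken. Formula (3) gives $\gamma=1/2$, whereas $\gamma_{\rm F}=1/3$.

**Where the factor is lost.** In [3, §3.3], the rescaled time that two independent walks spend together is said to converge to Brownian local time because the paths converge. But that time is not a continuous functional of the paths. For independent walks started at $x$ and $y$,

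$$\mathbb P(X_t=Y_t)=\sum_z\pi(z)^2\,h_t(x,z)\,h_t(y,z).$$

By the local limit theorem in [3], it is $h$ that is asymptotically Gaussian. The remaining weight $\pi(z)^2$ averages to the missing factor $\mu[\pi^2]$.

## Appendix. The classical uniqueness result

Let $u$ solve $\mathrm{MP}(\sigma^2,\gamma)$. Since $u$ is bounded, the martingale problem extends by cut-off to Schwartz test functions. It then extends to smoothly time-dependent ones, by freezing the test function on the intervals of a partition and letting the mesh tend to zero.

Fix $t>0$ and $\xi_1,\dots,\xi_k\in\mathbb R$. For $s<t$, let $\psi^i_s$ be the normal density with mean $\xi_i$ and variance $\sigma^2(t-s)$. It solves the backward heat equation. So the processes $Y^i_s=\langle u_s,\psi^i_s\rangle$ are bounded martingales, with

$$d[Y^i,Y^j]_s=\gamma\,\langle u_s-u_s^2,\psi^i_s\psi^j_s\rangle\,ds,$$

and $Y^i_s\to u_t(\xi_i)$ as $s\uparrow t$. Let $\tau<t$, and let $H$ be a bounded random variable determined by $u$ up to time $\tau$. Itô's formula gives

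$$\mathbb E\Big[H\prod_iu_t(\xi_i)\Big]=\mathbb E\Big[H\prod_iY^i_\tau\Big]+\gamma\sum_{i<j}\int_\tau^t\mathbb E\Big[H\,\langle u_s-u_s^2,\psi^i_s\psi^j_s\rangle\prod_{l\ne i,j}Y^l_s\Big]ds.$$

Suppose that two solutions have the same joint law at times $0=t_0<\dots<t_q=\tau$. This is true for $q=0$. Let $H$ be a bounded measurable function of the values at these times. For $t\ge\tau$, let $D(t)$ be the supremum, over $j\le k$ and all points $\xi_i$, of the absolute difference between the two values of $\mathbb E[H\prod_{i\le j}u_t(\xi_i)]$.

The first term on the right of the identity is the same for both solutions. Since $\int\psi^l_s=1$ and $\int\psi^i_s\psi^j_s\le C(t-s)^{-1/2}$, we get

$$D(t)\le C_k\int_\tau^t(t-s)^{-1/2}D(s)\,ds.$$

For $\lambda>0$, the finite number $D_\lambda=\sup_{t\ge\tau}e^{-\lambda t}D(t)$ therefore satisfies $D_\lambda\le C_k'\lambda^{-1/2}D_\lambda$. Taking $\lambda$ large gives $D\equiv0$.

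Moments determine the laws of bounded random variables, so the joint laws still agree when any time $t>\tau$ is added. By induction on $q$, the two solutions have the same law. $\square$
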